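\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ball}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}{\noindent}
\newcommand{\oln}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lap}{\widetilde\Delta}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\no{\bf #1}}

\begin{document}

\title[Range of the weighted Berezin transforms]{Finite rank functions in the range of the weighted Berezin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_\alpha$ denote the Berezin transform on the unit ball of $\C^n$ for the weight $(1-|z|^2)^\alpha$. For the unweighted disk, Ahern and Rao found the summable $u$ for which
$$B_\alpha u=\sum_{i=1}^Nf_i\oln g_i$$
with $f_i,g_i$ holomorphic. On the ball, Le and Tikaradze found a necessary condition when $\alpha$ is an integer.

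We give a necessary and sufficient condition for every $n$ and every real $\alpha>-1$, with explicit formulas for $u$. We then determine when a product of two Toeplitz operators with bounded pluriharmonic symbols is a Toeplitz operator. The Brown--Halmos conclusion holds for all bounded symbols of the product exactly when $\alpha<0$, or $\alpha=0$ and $n=1$. It holds for all bounded symbols of class $C^k$ exactly when $k\ge2\alpha$. Products of balls, and so the polydisk, are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Let $dV$ denote the normalized Lebesgue measure on the unit ball $\ball$ of $\C^n$, $n\ge1$, and $d\sigma$ the normalized measure on its boundary $S$. For a real number $\alpha>-1$ put
$$\rho(z)=1-|z|^2,\quad \nu=n+1+\alpha,\quad c_\alpha=\frac{\Gamma(\nu)}{n!\,\Gamma(\alpha+1)},\quad dV_\alpha=c_\alpha\rho^\alpha dV.$$
The Berezin transform of $u\in L^1_\alpha=L^1(dV_\alpha)$ is
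$$B_\alpha u(z)=\int_\ball u(\zeta)\frac{\rho(z)^\nu}{|1-\ip z\zeta|^{2\nu}}\,dV_\alpha(\zeta).$$
A function $F$ has {\bf finite rank} if $F=\sum_{i=1}^Nf_i\oln g_i$ with $f_i,g_i$ holomorphic. The least such $N$ is its rank. We write $\varphi_a$ for the usual involution of $\ball$ exchanging $0$ and $a$. The first two results below concern the disk, with $\alpha=0$.

\head{Theorem A:} (Ahern \cite{a}) {\em If $B_0u=f\oln g$ with $f,g$ holomorphic and not constant, then $f,g$ are polynomials in one and the same $\varphi_a$, and their degrees add up to at most $3$.}

\head{Theorem B:} (Rao \cite{r}) {\em If $B_0u$ has finite rank, then $u$ is a summable harmonic function plus a finite linear combination of functions $\log|\zeta-a|$, $1/(\zeta-a)$ and $1/\oln{(\zeta-a)}$ with $|a|<1$.}

\medskip
Le and Tikaradze \cite{lt} asked for which $u\in L^1_\alpha$ the transform has finite rank on the ball. Their theorem is the closest earlier result. For $a\in\oln\ball$ let
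$$\xi_a(z)=\frac{z}{1-\ip za}.$$

\head{Theorem C:} (Le and Tikaradze \cite{lt}) {\em Let $\alpha$ be a nonnegative integer. If $B_\alpha u$ has finite rank, then it is a pluriharmonic function plus a finite sum, over points $a\in\oln\ball$, of polynomials in $\xi_a,\oln\xi_a$ of total degree at most $2\nu-1$.}

\medskip
They deduce a Brown--Halmos theorem, which extends that of Ahern and \v Cu\v ckovi\'c \cite{ac}. It says that if $\phi,\psi$ are bounded and pluriharmonic and $T_\phi T_\psi=T_u$ with $u$ bounded and of class $C^{2n+2+2\alpha}$, then $\oln\phi$ or $\psi$ is holomorphic. They also discuss polynomials in the range, and the need for some smoothness of $u$.

Two things are left open by Theorem C. Its proof uses a differential operator of order $2\nu$, and its authors point out that it does not apply to other weights. Also, its condition is not sufficient when a point $a$ lies on $S$. Theorem 1 below settles both matters. Fractional weights are reached by showing that the range of $B_\alpha$ increases with $\alpha$. The exact degrees come from an inversion formula inside the ball and from a dilation argument on the sphere. In Section 3 we extend the Brown--Halmos theorem to all $\alpha$, and replace the smoothness order $2n+2+2\alpha$ by $2\alpha$, which is optimal. Section 4 deals with products of balls.

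We shall use the following standard facts; see \cite{ru,z}.

\head{Remark 1:} $B_\alpha$ is injective, commutes with automorphisms, and fixes the pluriharmonic functions in $L^1_\alpha$. If $d\tau=\rho^{-n-1}dV$ is the invariant measure and $\Psi$ is any automorphism with $\Psi(0)=z$, then
$$B_\alpha u(z)=c_\alpha\int_\ball u(\zeta)\,\rho(\varphi_\zeta(z))^\nu\,d\tau(\zeta)=\int_\ball u\circ\Psi\,dV_\alpha.\eqno(1)$$

\head{Remark 2:} A Berezin transform or a function of finite rank has a unique complexification $F(z,w)$, holomorphic in $z$ and $\oln w$, with $F(z,z)=F(z)$. The rank of $F$ is the rank of its matrix of Taylor coefficients at $0$. Put
$$F^\#(z)=F(z,z)-F(z,0)-F(0,z)+F(0,0).$$
Then $F-F^\#$ is pluriharmonic, and the rank of $F^\#$ is at most that of $F$. We call $F$ {\bf mixed} if $F=F^\#$.

\section{Main Theorem}

For $a\in\oln\ball$ let $\mathcal R_a$ be the space of polynomials in $\xi_a,\oln\xi_a$. Its members have finite rank. Since $\xi_a(0)=0$, the mixed ones are those with no holomorphic or antiholomorphic monomial.

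If $|a|<1$, let $\deg_a$ be the total degree in $\mathcal R_a$. The map $\varphi_a$ is an invertible affine function of $\xi_a$, so $\deg_aQ$ is also the degree of the polynomial $Q\circ\varphi_a$. If $|a|=1$, take orthonormal coordinates with $a=(1,0,\dots,0)$, and let $\deg_a$ be the degree in which {\em the first coordinate of $\xi_a$ and its conjugate count twice.} In both cases a nonzero mixed $Q$ has $\deg_aQ\ge2$.

Let $\mathcal H_{p,q}$ be the space of harmonic homogeneous polynomials of bidegree $(p,q)$. Fix an $L^2(\sigma)$-orthonormal basis of each, taking $1$ for $\mathcal H_{0,0}$. The letter $H$ will denote a member of one of these bases, and $(p,q)$ its bidegree. The functions $H\rho^j$, $j=0,1,\dots$, form a basis of the polynomials in $z,\oln z$, and those with $p+q+2j\le d$ span the polynomials of degree at most $d$. For real $s\ge0$ and $0<|z|\le1$ put
$$W^\alpha_{H,s}=H\rho^s\,\hyp(p+s,q+s;\alpha+1+s;\rho).$$
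Finally define the finite dimensional spaces
$$\mathcal U_a=\begin{cases}\operatorname{span}\{W^\alpha_{H,j}\circ\varphi_a:\ j=0,1,\dots,\ \ p+q+2j<2\nu\}&\text{if }|a|<1,\\[2pt] \{Q\in\mathcal R_a:\ \deg_aQ<2\nu\}&\text{if }|a|=1.\end{cases}$$

\head{Theorem 1:} {\em Let $n\ge1$, $\alpha>-1$ and $u\in L^1_\alpha$. The following are equivalent.
\begin{itemize}
\item[(i)] $B_\alpha u$ has finite rank.
\item[(ii)] There are a pluriharmonic $h\in L^1_\alpha$, a finite set $\Lambda\subset\oln\ball$ and nonzero mixed $Q_a\in\mathcal R_a$ such that
$$B_\alpha u=h+\sum_{a\in\Lambda}Q_a,\qquad \deg_aQ_a<2(n+1+\alpha).\eqno(2)$$
\item[(iii)] $u=h+\sum_{a\in\Lambda}u_a$, where $h\in L^1_\alpha$ is pluriharmonic, $\Lambda\subset\oln\ball$ is finite and $u_a\in\mathcal U_a$.
\end{itemize}
The representation $(2)$ is unique, and the number of points of $\Lambda$ in it is at most the rank of $B_\alpha u$. Every function of the form $(2)$ is the transform of $h+\sum u_a$, where $u_a\in\mathcal U_a$ is determined by $B_\alpha u_a=Q_a$.}

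\medskip
For $n=1$, $\alpha=0$, the functions in $\mathcal U_a$ with $|a|=1$ are harmonic, while $W^0_{1,1}=-\log|z|^2$ and $W^0_{z,1}=1/\oln z-z$. This is Theorem B. For $n=1$, $\alpha>0$, the circle does contribute: $|1-z|^{-2}$ is in the range.

The proof takes six lemmas. The first two compute transforms.

\head{Lemma 1:} {\em If $s\ge0$ and $p+q+2s<2\nu$, then $W^\alpha_{H,s}\in L^1_\alpha$ and}
$$B_\alpha W^\alpha_{H,s}=\frac{\Gamma(\alpha+1+s)\Gamma(\nu-s)}{\Gamma(\alpha+1)\Gamma(\nu)}\,H\rho^s.$$

\head{Proof.} We begin with a standard computation; compare \cite{f}. The map
$$H\mapsto\int_SH(\omega)\ip z\omega^k\ip\omega z^l\,d\sigma(\omega)$$
commutes with the unitary group, and the $\mathcal H_{p,q}$ are irreducible and inequivalent \cite[Ch.~12]{ru}. So the integral vanishes unless $(k,l)=(p+i,q+i)$ with $i\ge0$, and then it is a constant times $|z|^{2i}H(z)$. Testing on $\omega_1^p\oln\omega_2^q$ and comparing the coefficients of $z_1^{p+i}\oln z_1^i\oln z_2^q$ shows that the constant is
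$$\frac{(p+i)!\,(q+i)!}{i!\,(n)_{p+q+i}}.$$
(For $n=1$ we have $pq=0$, and this is immediate.) Now expand the kernel and use polar coordinates. For $u=H(\zeta)g(|\zeta|^2)\in L^1_\alpha$ we get
$$B_\alpha u=\frac{\rho^\nu H}{\Gamma(\nu)\Gamma(\alpha+1)}\sum_{i\ge0}\frac{\Gamma(\nu+p+i)\Gamma(\nu+q+i)}{i!\,\Gamma(n+p+q+i)}\,M(n+p+q+i)\,|z|^{2i},$$
where $M(y)=\int_0^1g(t)t^{y-1}(1-t)^\alpha dt$.

For $u=W^\alpha_{H,s}$, the function $g$ is a series in $1-t$ with nonnegative terms. Termwise integration and Gauss's formula for $\hyp$ at $1$ give
$$M(y)=\frac{\Gamma(\alpha+1+s)\,\Gamma(y)\,\Gamma(y+\alpha+1-p-q-s)}{\Gamma(y+\alpha+1-p)\,\Gamma(y+\alpha+1-q)}$$
for $y>\max(0,p+q+s-\alpha-1)$. By hypothesis $y=n+(p+q)/2$ is in this range, which means that $u\in L^1_\alpha$. The series for $B_\alpha u$ becomes
$$\Gamma(\alpha+1+s)\sum_{i\ge0}\frac{\Gamma(\nu-s+i)}{i!}|z|^{2i}=\Gamma(\alpha+1+s)\Gamma(\nu-s)\rho^{s-\nu}.\eqno\text{QED.}$$

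\medskip
For $a=(1,0,\dots,0)$ we use the Cayley transform
$$w=(w_1,w')=\mathcal C(z)=\Big(\frac{1+z_1}{1-z_1},\frac{z'}{1-z_1}\Big).$$
It maps $\ball$ onto $\mathcal D=\{w:\ y(w)=\re w_1-|w'|^2>0\}$, and $\rho(z)=4y(w)/|w_1+1|^2$. Since $w$ is obtained from $\xi_a$ by doubling the first coordinate and adding $1$ to it, $\mathcal R_a$ consists of the polynomials in $w,\oln w$, and $\deg_a$ is the degree in which $w_1,\oln w_1$ count twice.

\head{Lemma 2:} {\em For every $a\in\oln\ball$ we have $\mathcal U_a\subset L^1_\alpha$, and $B_\alpha$ maps $\mathcal U_a$ bijectively onto $\{Q\in\mathcal R_a:\deg_aQ<2\nu\}$.}

\head{Proof.} For $|a|<1$ this is Lemma 1 and Remark 1. Let $a=(1,0,\dots,0)$ and $Q=P\circ\mathcal C$ with $\deg_aQ=d<2\nu$. Since $|w'|^2<|w_1|\le2/|1-z_1|$, we have $Q=O(|1-z_1|^{-d/2})$. This is in $L^1_\alpha$ by \cite[1.4.10]{ru}.

For $w\in\mathcal D$ and $y=y(w)$, the map
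$$A_w(\eta)=\big(y\eta_1+2\sqrt y\,\ip{\eta'}{w'}+w_1-y,\ \sqrt y\,\eta'+w'\big)$$
satisfies $y(A_w\eta)=y(w)y(\eta)$. So it is an automorphism of $\mathcal D$, and it sends $\mathcal C(0)=(1,0)$ to $w$. By (1),
$$B_\alpha Q(\mathcal C^{-1}w)=\int_\ball P\big(A_w(\mathcal C\zeta)\big)\,dV_\alpha(\zeta).$$
Now $P(A_w\eta)$ is a polynomial in $\eta,\oln\eta$ of weighted degree at most $d$. Its coefficients are polynomials in $w,\oln w,\sqrt y$ of weighted degree at most $d$, where $\sqrt y$ counts once. Odd powers of $\sqrt y$ occur only with monomials that are odd in $\eta'$, and these integrate to zero. Thus $B_\alpha$ maps $\mathcal U_a$ into itself. It is injective, hence onto. QED.

\medskip
The next lemma removes the restriction to integer weights.

\head{Lemma 3:} {\em If $\beta>\alpha$ and $u\in L^1_\alpha$, there is $v\in L^1_\beta$ with $B_\beta v=B_\alpha u$.}

\head{Proof.} Apply Lemma 1 with the weight $\beta$, $H=1$ and $s=\nu$. This is allowed because $\nu<n+1+\beta$. It gives a function $\kappa\ge0$ in $L^1_\beta$ with $B_\beta\kappa=\rho^\nu$. Hence
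$$B_\beta(\kappa\circ\varphi_\zeta)(z)=\rho(\varphi_\zeta(z))^\nu.$$
At $z=0$ this says that $\kappa\circ\varphi_\zeta$ has norm $\rho(\zeta)^\nu$ in $L^1_\beta$. Put
$$v(\eta)=c_\alpha\int_\ball u(\zeta)\,\kappa(\varphi_\zeta(\eta))\,d\tau(\zeta).$$
By Tonelli's theorem $\|v\|_{L^1_\beta}\le\|u\|_{L^1_\alpha}$. By Fubini's theorem and (1), $B_\beta v=B_\alpha u$. QED.

\medskip
We need the extension of Luecking's theorem \cite{l} due to Alexandrov and Rozenblum \cite[Theorem 4.1]{ar}: {\em a compactly supported distribution $\lambda$ on $\C^n$ whose moment matrix $[\lambda(\oln\zeta^\mu\zeta^{\mu'})]$ has finite rank is supported on a finite set.} Its use in this problem is due to Rao. Once Lemma 3 has been applied, the proof of part (a) below is a variant of the argument in \cite{lt}, from which the operators $\mathcal L_s$ are taken. We write
$$E=\sum\zeta_i\partial_i,\qquad\Delta=\sum\partial_i\oln\partial_i,\qquad\mathcal L_s=(E+s)(\oln E+s)-\Delta.$$

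\head{Lemma 4:} {\em Let $u\in L^1_\alpha$ and let $F=B_\alpha u$ have rank $N$.
\begin{itemize}
\item[(a)] There is a unique representation $F^\#=\sum_{a\in\Lambda}Q_a$ with $\Lambda\subset\oln\ball$ finite and $Q_a\in\mathcal R_a$ nonzero and mixed. The set $\Lambda$ has at most $N$ points.
\item[(b)] If $F^\#=o(\rho^{-s})$ as $|z|\to1$ for some $s>0$, then $\deg_aQ_a<2s$ for $a\in\Lambda\cap S$. This always applies with $s=\nu$.
\end{itemize}}

\head{Proof.} (a) By Lemma 3, $F=B_\beta v$ with $m=n+1+\beta$ an integer. Let $x=\ip z\zeta$ and $\ell=\log(1-x)$. Differentiation in $\zeta$ gives
$$\mathcal L_s\frac1{|1-x|^{2s}}=\frac{s^2\rho(z)}{|1-x|^{2s+2}},\qquad \frac{\rho(z)}{|1-x|^2}=\mathcal L_0|\ell|^2+\re\frac{1+x}{1-x}.$$
Apply $\mathcal L=(m-1)!^{-2}\mathcal L_{m-1}\cdots\mathcal L_1$ to the second identity. We find that $\rho(z)^m|1-x|^{-2m}-\mathcal L\mathcal L_0|\ell|^2$ is pluriharmonic in $z$. Since $|\ell|^2$ is mixed in $z$,
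$$F^\#(z)=\lambda(|\ell|^2),\qquad\text{where}\quad\lambda(\psi)=\int_\ball v\,\mathcal L\mathcal L_0\psi\,dV_\beta.$$
The distribution $\lambda$ is supported in $\oln\ball$. It annihilates pluriharmonic functions, because $\mathcal L_0$ does. In $\ell$ every $z^\mu\oln\zeta^\mu$ with $\mu\ne0$ has a nonzero coefficient. So the moment matrix of $\lambda$ is the Taylor matrix of $F^\#$, up to nonzero factors in the rows and columns, and has rank at most $N$. Therefore
$$\lambda(\psi)=\sum_{a\in\Lambda}\sum_{\mu,\mu'}c^a_{\mu,\mu'}\,\oln\partial^\mu\partial^{\mu'}\psi(a),$$
a finite sum in which no matrix $[c^a_{\mu,\mu'}]$ is zero.

A holomorphic polynomial can have arbitrarily prescribed finite jets at the points of $\Lambda$. It follows that $c^a_{\mu,0}=c^a_{0,\mu}=0$. It also follows that the rank of the moment matrix is the sum of the ranks of the matrices $[c^a_{\mu,\mu'}]$, so $\Lambda$ has at most $N$ points. For $\mu\neq0$ we have $\oln\partial^\mu\ell|_{\zeta=a}=-(|\mu|-1)!\,\xi_a^\mu$, and this gives the representation. Conversely, every finite sum of mixed $Q_a$ arises in this way from such matrices. By the rank formula it vanishes only if every term does. This is the uniqueness.

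(b) Let $a=(1,0,\dots,0)\in\Lambda$ and $d=\deg_aQ_a$. The other terms of the sum are bounded near $a$. Choose $w\in\mathcal D$ at which the part of $Q_a\circ\mathcal C^{-1}$ of weighted degree $d$ is not zero, and let $z_R=\mathcal C^{-1}(R^2w_1,Rw')$. As $R\to\infty$ we have $z_R\to a$, $\rho(z_R)\asymp R^{-2}$ and $|Q_a(z_R)|\asymp R^d$. Hence $d<2s$.

Finally, $\rho(z)/|1-\ip z\zeta|$ is at most $2$ and tends to $0$ for each $\zeta\in\ball$ as $|z|\to1$. Since
$$F(z,0)=\int_\ball\frac{u(\zeta)\,dV_\alpha(\zeta)}{(1-\ip z\zeta)^\nu},\eqno(3)$$
dominated convergence shows that $F(z,z)$, $F(z,0)$ and likewise $F(0,z)$ are $o(\rho^{-\nu})$. QED.

\medskip
It remains to bound the degrees at interior points. Call a pair $(H,j)$ {\em trivial} if $j=pq=0$. In that case $W^\alpha_{H,j}=H$ is pluriharmonic.

\head{Lemma 5:} {\em Let $U=\sum c_{H,j}W^\alpha_{H,j}$ be a finite sum in which some nontrivial pair occurs. Let $d$ be the largest value of $p+q+2j$ among the nontrivial pairs that occur, and let $\delta=2\alpha+2-d$.
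\begin{itemize}
\item[(a)] If $d\ge2\nu$, then $U$ is not summable near $0$.
\item[(b)] For an integer $k\ge0$, $U$ extends to a $C^k$ function near $0$ if and only if $k<\delta$.
\item[(c)] $U$ is bounded if and only if $\delta>0$, or $\delta=0$ and the pair $(1,d/2)$ does not occur.
\end{itemize}}

\head{Proof.} For a nontrivial pair write $W^\alpha_{H,j}=H\,g_j(|z|^2)$ and $\theta=\alpha+1-p-q-j$. The parameters $p+j$, $q+j$, $\alpha+1+j$ are positive. So the connection formulas \cite[15.3.6, 15.3.10--12]{as} give, near $t=0$,
$$g_j(t)=\begin{cases}A(t)+t^\theta C(t),&\theta\notin\mathbb Z,\\ A(t)+t^\theta C(t)\log t,&\theta=0,1,2,\dots,\\ A(t)\log t+t^\theta C(t),&\theta=-1,-2,\dots,\end{cases}$$
with $A,C$ analytic and $C(0)\ne0$. The function $H|z|^{2\theta}$ is homogeneous of degree $2\alpha+2-(p+q+2j)\ge\delta$. This proves that $U$ is $C^k$ for $k<\delta$. It also proves (c) when $\delta=0$: the terms with $p+q+2j=d$ then have $\theta=-(p+q)/2$, so they are bounded if $p+q>0$ and logarithmically unbounded if $p+q=0$.

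Now take a nontrivial pair $(H,j)$ that occurs and has $p+q+2j=d$, and let $\pi$ be any polynomial. The other nontrivial pairs with this $H$ have smaller $j$, and so larger $\theta$. By orthogonality on $S$,
$$\int_S(U-\pi)(r\omega)\oln{H(\omega)}\,d\sigma(\omega)=r^{p+q}\big[\pi_1(r^2)+(C_1+o(1))\,r^{2\theta}L(r)\big]$$
as $r\to0$. Here $\pi_1$ is a polynomial, $C_1\ne0$, and $L(r)$ is $\log r$ if $\theta$ is a nonnegative integer and $1$ otherwise. A polynomial in $r^2$ cannot cancel the last term. So for some $c>0$ and all small $r$,
$$\int_S|U-\pi|(r\omega)\,d\sigma(\omega)\ge cr^\delta.$$
With $\pi=0$ this proves (a), where $\delta\le-2n$, and shows that $U$ is unbounded if $\delta<0$. With $\pi$ a Taylor polynomial it shows that $U$ is not $C^k$ if $k\ge\delta$. QED.

\medskip
Let $\lap=-\rho\,\mathcal L_0$ be the invariant Laplacian. It is elliptic in $\ball$ and commutes with automorphisms. Put
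$$D_\alpha=1-\frac{\lap}{\nu(\nu-n)},\qquad D_{\alpha,k}=D_\alpha D_{\alpha+1}\cdots D_{\alpha+k-1},\qquad I_\alpha F=\lim_{k\to\infty}D_{\alpha,k}F.$$
The limit is taken in the sense of distributions on $\ball$, whenever it exists. The operator $I_\alpha$ is linear, commutes with automorphisms, and fixes {\em every} pluriharmonic function. Also, if $I_{\alpha+k}F$ exists, then so does $I_\alpha F$, and
$$I_\alpha F=D_{\alpha,k}I_{\alpha+k}F.\eqno(4)$$
The idea of part (a) of the next lemma goes back to Ahern, Flores and Rudin \cite{afr}.

\head{Lemma 6:} {\em (a) $I_\alpha B_\alpha u=u$ for $u\in L^1_\alpha$.

(b) For all $H$ and $j$ the distribution $I_\alpha(H\rho^j)$ exists, and on $\ball\setminus\{0\}$ it equals}
$$V^\alpha=\gamma_j(\alpha)W^\alpha_{H,j},\qquad\gamma_j(\alpha)=\frac{(\nu-1)(\nu-2)\cdots(\nu-j)}{(\alpha+1)_j}.$$

\head{Proof.} (a) From $\lap\rho^s=s(s-n)\rho^s-s^2\rho^{s+1}$ we get $D_\alpha(c_\alpha\rho^\nu)=c_{\alpha+1}\rho^{\nu+1}$. So $D_{\alpha,k}B_\alpha u=B_{\alpha+k}u$ by (1). For a test function $\psi$,
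$$\int\psi\,B_{\alpha+k}u\,d\tau=\int u\,B_{\alpha+k}\psi\,d\tau.$$
The measures $dV_{\alpha+k}$ concentrate at $0$, so $B_{\alpha+k}\psi\to\psi$ pointwise and boundedly. For $z$ outside a suitable compact set and $\zeta$ in the support of $\psi$ we have $\rho(\varphi_\zeta(z))\le C\rho(z)\le1/2$. As $c_{\alpha+k}=O(k^n)$, it follows that $|B_{\alpha+k}\psi|\le C'\rho^\nu$ on $\ball$, uniformly in $k$. Dominated convergence proves (a).

(b) If $2\nu>p+q+2j$, then $I_\alpha(H\rho^j)=V^\alpha$ on all of $\ball$, by (a) and Lemma 1. Hence, by (4), $D_\alpha V^{\alpha+1}=V^\alpha$ on $\ball\setminus\{0\}$ for large $\alpha$. At each point of $\ball\setminus\{0\}$ both sides are holomorphic in $\alpha$ for $\re\alpha>-1$. So the identity holds for every $\alpha>-1$. Now use (4) with $k$ large. QED.

\head{Proof of Theorem 1.} By Lemma 2 and Remark 1, (iii) implies (i), and the last sentence of the theorem holds. Clearly (ii) implies (i). Assume (i). By Lemma 4,
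$$B_\alpha u=h+\sum_{a\in\Lambda}Q_a$$
with $h$ pluriharmonic, the representation is unique, and the count of points is as stated. For $a\in\Lambda\cap S$ we have $\deg_aQ_a<2\nu$, and Lemma 2 gives $u_a\in\mathcal U_a$ with $B_\alpha u_a=Q_a$. For $a\in\Lambda\cap\ball$ let $P_a$ be the polynomial $Q_a\circ\varphi_a$. Applying $I_\alpha$ we get
$$u=h+\sum_{a\in\Lambda\cap S}u_a+\sum_{a\in\Lambda\cap\ball}(I_\alpha P_a)\circ\varphi_a.\eqno(5)$$

Fix $a\in\Lambda\cap\ball$. By Lemma 6(b), all the other terms on the right of (5) are smooth near $a$. So the distribution $I_\alpha P_a$ is a locally summable function. Write $P_a=\sum c_{H,j}H\rho^j$. By Lemmas 6(b) and 5(a), every nontrivial pair with $c_{H,j}\gamma_j(\alpha)\ne0$ satisfies $p+q+2j<2\nu$.

Let $R$ be the sum of the terms of $P_a$ with $\gamma_j(\alpha)=0$. Such terms exist only if $\nu$ is an integer and $j\ge\nu$. We claim that $R=0$. The polynomial $P_a-R$ is pluriharmonic up to terms of degree less than $2\nu$, so $I_\alpha(P_a-R)$ is locally summable by Lemmas 1 and 6(a). Hence $I_\alpha R$ is locally summable. It vanishes off the origin, so it is zero. Choose $k$ with $\deg R<2(\nu+k)$ and let $U=I_{\alpha+k}R$. By (4), $D_{\alpha,k}U=0$, and so $U$ is smooth by ellipticity. But $U$ is a combination of the functions $W^{\alpha+k}_{H,j}$ in which exactly the pairs of $R$ occur, and these pairs are nontrivial. By Lemma 5(b), $R=0$.

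Thus $Q_a$ is a pluriharmonic function plus a member of $\mathcal R_a$ of degree less than $2\nu$. Being mixed, it has $\deg_aQ_a<2\nu$. Lemma 2 gives $u_a\in\mathcal U_a$ with $B_\alpha u_a=Q_a$, and (5) becomes $u=h+\sum u_a$. In particular $h\in L^1_\alpha$. This proves (ii) and (iii). QED.

\section{Applications}

We first extend Theorem A, together with its converse.

\head{Theorem 2:} {\em Let $f,g$ be holomorphic in $\ball$ and not constant. Then $f\oln g=B_\alpha u$ for some $u\in L^1_\alpha$ if and only if, for some $a\in\oln\ball$, both are polynomials in $\xi_a$ and}
$$\deg_af+\deg_ag<2(n+1+\alpha).$$

\head{Proof.} Sufficiency is Lemma 2. Conversely, $f\oln g$ has rank one and is not pluriharmonic, so $\Lambda$ is a single point $a$. Complexifying, we get
$$(f(z)-f(0))\oln{(g(w)-g(0))}=Q_a(z,w).$$
Freezing either variable shows that $f$ and $g$ are polynomials in $\xi_a$. Their degrees add up to $\deg_aQ_a$. QED.

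\medskip
Next we read off the regularity of $u$ from (2). For $|a|<1$, call $Q\in\mathcal R_a$ {\em admissible} if either $\deg_aQ<2\alpha+2$, or $\deg_aQ=2\alpha+2$ and the leading homogeneous part of $Q\circ\varphi_a$ has mean zero on $S$.

\head{Theorem 3:} {\em Let $B_\alpha u$ be given by $(2)$, and let $k\ge0$ be an integer.
\begin{itemize}
\item[(a)] $u\in C^k(\ball)$ if and only if $\deg_aQ_a<2\alpha+2-k$ for all $a\in\Lambda\cap\ball$.
\item[(b)] $u$ is bounded if and only if $h$ is bounded, $\Lambda\subset\ball$, and every $Q_a$ is admissible.
\end{itemize}
In particular, if $u$ is bounded and of class $C^k$ with $k\ge2\alpha$, then $u$ is pluriharmonic.}

\head{Proof.} For $a\in\Lambda\cap\ball$ write $Q_a\circ\varphi_a=\sum c_{H,j}H\rho^j$. Then
$$u_a\circ\varphi_a=\sum c_{H,j}\gamma_j(\alpha)W^\alpha_{H,j},$$
and none of the $\gamma_j(\alpha)$ involved is zero. The leading part of $Q_a\circ\varphi_a$ is mixed, so the number $d$ of Lemma 5 is $\deg_aQ_a$. The mean of that part on $S$ is $\pm c_{1,d/2}$ for even $d$, and $0$ for odd $d$. Outside any neighborhood of $a$ the function $u_a$ is smooth and bounded. So (a) is Lemma 5(b). By Lemma 5(c), $u_a$ is bounded exactly when $Q_a$ is admissible.

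To finish (b) we must show that $\Lambda\subset\ball$ when $u$ is bounded. In that case $F=B_\alpha u$ is bounded, and $F(z,0)$ and $F(0,z)$ are $O(\log(2/\rho))$ by (3) and \cite[1.4.10]{ru}. Lemma 4(b) with $s=1$ gives $\deg_aQ_a<2$ for $a\in\Lambda\cap S$, which is impossible. The last assertion also follows from $\deg_aQ_a\ge2$. QED.

\medskip
Let $T_\phi$ denote the Toeplitz operator on the Bergman space of $dV_\alpha$, and let $k_z$ be the normalized reproducing kernels. For a bounded operator $T$ and $u\in L^1_\alpha$, the equation $T=T_u$ will mean that $\langle Tk_z,k_w\rangle=\int u\,k_z\oln k_w\,dV_\alpha$ for all $z,w$. For bounded $u$ this is the usual meaning. By complexification it is equivalent to $\langle Tk_z,k_z\rangle=B_\alpha u(z)$.

Bounded pluriharmonic functions $\phi,\psi$ will be written as
$$\phi=f+\oln{f^*},\qquad\psi=g^*+\oln g,$$
with $f,f^*,g,g^*$ holomorphic. These four are Bloch functions, hence $O(\log(2/\rho))$.

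\head{Theorem 4:} {\em Let $\alpha>-1$, let $\phi_i,\psi_i$ be finitely many bounded pluriharmonic functions, and put $T=\sum T_{\phi_i}T_{\psi_i}$ and $G=\sum f_i\oln g_i$.
\begin{itemize}
\item[(a)] $T=T_u$ for some $u\in L^1_\alpha$ if and only if $G^\#=\sum_{a\in\Lambda}Q_a$ for a finite set $\Lambda\subset\ball$ and mixed $Q_a\in\mathcal R_a$ with $\deg_aQ_a<2\nu$. In that case
$$u=\sum_i\phi_i\psi_i+\sum_{a\in\Lambda}(u_a-Q_a),$$
and $u$ is bounded if and only if every $Q_a$ is admissible.
\item[(b)] Let $u\in L^1_\alpha\cap C^k(\ball)$, where $k\ge0$ is an integer with $k\ge2\alpha$. Then $T=T_u$ if and only if $G$ is pluriharmonic and $u=\sum\phi_i\psi_i$.
\end{itemize}}

\head{Proof.} We start as in \cite{ac}. We have $T_\psi k_z=(g^*+\oln{g(z)})k_z$ and $T_{\oln\phi}k_z=(f^*+\oln{f(z)})k_z$. Therefore
$$\langle T_\phi T_\psi k_z,k_z\rangle=B_\alpha(\phi\psi-f\oln g)(z)+f(z)\oln{g(z)}.$$
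So $T=T_u$ if and only if
$$B_\alpha v=G,\qquad v=u-\sum\phi_i\psi_i+G.$$
Both $G$ and $G^\#$ are $O(\log^2(2/\rho))$. Hence $G-G^\#\in L^1_\alpha$, and Lemma 4(b) with $s=1$ excludes points on $S$. Now (a) follows from Theorem 1 and from the criterion for $u_a$ to be bounded found above. In (b) the function $v$ is $C^k$, so Theorem 3(a) excludes the interior points as well. QED.

\head{Corollary 1.} {\em Let $\phi,\psi$ be bounded and pluriharmonic, and suppose that neither $\oln\phi$ nor $\psi$ is holomorphic. Then $T_\phi T_\psi=T_u$ for some $u\in L^1_\alpha$ if and only if
$$f=P_1\circ\varphi_a,\qquad g=P_2\circ\varphi_a,\qquad d=\deg P_1+\deg P_2<2\nu,$$
for some $a\in\ball$ and holomorphic polynomials $P_1,P_2$. The symbol $u$ is bounded if and only if $d<2\alpha+2$, or $d=2\alpha+2$ and the leading homogeneous parts of $P_1,P_2$ are orthogonal in $L^2(\sigma)$. It is $C^k$ if and only if $d<2\alpha+2-k$.}

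\head{Proof.} Here $f,g$ are not constant. Combine Theorem 4(a) with Theorems 2 and 3(a). QED.

\head{Corollary 2.} {\em Consider the statement: if $\phi,\psi$ are bounded and pluriharmonic and $T_\phi T_\psi=T_u$, then $\oln\phi$ or $\psi$ is holomorphic.
\begin{itemize}
\item[(a)] It holds for all bounded $u$ if and only if $\alpha<0$, or $\alpha=0$ and $n=1$.
\item[(b)] For an integer $k\ge0$, it holds for all bounded $u\in C^k(\ball)$ if and only if $k\ge2\alpha$.
\end{itemize}
Moreover, for every $\alpha>-1$, $T_\phi T_\psi=0$ only if $\phi=0$ or $\psi=0$.}

\head{Proof.} In Corollary 1 we always have $d\ge2$, and two nonzero linear forms in one variable are never orthogonal. This gives the positive assertions in (a) and (b). If $\alpha>0$, the symbol of $T_{z_1}T_{\oln z_1}$ is bounded, and is $C^k$ for every $k<2\alpha$. If $\alpha=0$ and $n\ge2$, the symbol of $T_{z_1}T_{\oln z_2}$ is the bounded function $z_1\oln z_2/|z|^2$. Finally, $T_\phi T_\psi=0$ gives $\phi\psi=0$ by Theorem 4(b), and $\phi,\psi$ are real analytic. QED.

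\head{Comment.} For integer $\alpha$, Le and Tikaradze also allow a finite rank operator to be added to $T_u$. This adds to $G$ a term $\rho^\nu\sum x_l\oln y_l$ with $x_l,y_l$ holomorphic. For fractional $\nu$ such a term need not have finite rank, and we do not settle that variant.

\section{The case of the polydisk and other products of balls}

Let $\Omega=\ball_{n_1}\times\dots\times\ball_{n_m}$, with a weight $\alpha_i>-1$ on the $i$-th factor. Summability refers to the product measure. Let $B$ be the Berezin transform of $\Omega$, whose kernel is the product of the kernels of the factors. It is again injective. The theorem below reduces the problem on $\Omega$ to functions that $B$ leaves fixed.

\head{Theorem 5:} {\em For summable $u$ on $\Omega$, $Bu$ has finite rank if and only if $u$ is a finite sum of functions
$$h\big((z_i)_{i\in J}\big)\prod_{i\notin J}e_i(z_i),\qquad J\subset\{1,\dots,m\}.$$
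Here each $e_i$ belongs to one of the spaces $\mathcal U_a$ of the $i$-th factor, and $h$ is a summable function of finite rank that is pluriharmonic in each $z_i$ separately.}

\head{Proof.} Sufficiency follows from Lemma 2 and $Bh=h$. For necessity write $\Omega=\ball\times\Omega'$, and let $B_\alpha$ and $B'$ be the transforms of the two factors. Let $\mathcal P\subset L^1_\alpha$ be the closed subspace of pluriharmonic functions, and let $\mathcal E_a$ be the space of those $e\in\mathcal U_a$ for which $B_\alpha e$ is mixed. By Theorem 1, a function whose transform has rank at most $N$ lies in the direct sum $\mathcal P\oplus\bigoplus_a\mathcal E_a$, and has a nonzero component in at most $N$ of the $\mathcal E_a$.

Suppose $Bu=\sum_{l=1}^Nf_l\oln g_l$. Integrate $u(\cdot,\zeta')$ in $\zeta'$ against the complexified kernel of $B'$. We obtain $\Phi(z',w')\in L^1_\alpha$, holomorphic in $z'$ and $\oln{w'}$, with
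$$B_\alpha\Phi(z',w')=\sum_{l=1}^Nf_l(\cdot,z')\oln{g_l(\cdot,w')}.$$
Let $\Lambda(z',w')$ be the set of $a$ for which $\Phi(z',w')$ has a nonzero component in $\mathcal E_a$. We claim that the union $\Lambda$ of all these sets has at most $N$ points.

For fixed $z'$, every linear combination of the functions $\Phi(z',w')$ has a transform of rank at most $N$. Taking a generic combination, we see that $\bigcup_{w'}\Lambda(z',w')$ has at most $N$ points. The same holds for $\bigcup_{z'}\Lambda(z',w')$ with $w'$ fixed. So $\Phi(z',\cdot)$ takes its values in the sum of $\mathcal P$ and finitely many $\mathcal E_a$, and its components are antiholomorphic. A component that is not identically zero is nonzero for almost every $w'$. If $\Lambda$ contained $N+1$ points, we could therefore find a single $w'$ with all of them in $\bigcup_{z'}\Lambda(z',w')$. This contradiction proves the claim.

Thus $\Phi$ takes its values in the closed subspace $Y=\mathcal P\oplus\bigoplus_{a\in\Lambda}\mathcal E_a$. If a bounded functional $L$ annihilates $Y$, then $\zeta'\mapsto L(u(\cdot,\zeta'))$ has zero transform, and so vanishes almost everywhere. Since $L^1_\alpha$ is separable, countably many such $L$ define $Y$. Hence $u(\cdot,\zeta')\in Y$ for almost every $\zeta'$. Choosing bases of the $\mathcal E_a$, $a\in\Lambda$, we get
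$$u(\zeta_1,\zeta')=u_0(\zeta_1,\zeta')+\sum_le_l(\zeta_1)u_l(\zeta'),\qquad u_0(\cdot,\zeta')\in\mathcal P.$$

The functionals $e\mapsto\partial^\mu\oln\partial^{\mu'}B_\alpha e(0)$, with $\mu,\mu'\ne0$, vanish on $\mathcal P$ and separate the points of the finite dimensional space $Y/\mathcal P$. So the coefficient of $e_l$ is given by a finite combination of them. Consequently $u_l$ is obtained by integrating $u$ in $\zeta_1$ against a bounded function, and is summable. Also $B'u_l$ is a finite combination of derivatives of $Bu$ in $z_1,\oln z_1$ at $z_1=0$, and so has finite rank. Then $Bu_0$ has finite rank too.

Repeat this step for $u_0$ and the $u_l$ in the second variable, and so on. Each step preserves pluriharmonicity in the variables already treated. We end with a sum of the stated form, in which each $h$ is summable and separately pluriharmonic, and has a transform of finite rank. Such an $h$ equals its transform, so it has finite rank itself. QED.

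\end{document}
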